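\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{corl}[thml]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{questions}{Questions}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alb}{Alb}

\title[Subadditivity over varieties of maximal Albanese dimension]{Subadditivity of Kodaira dimensions over varieties of maximal Albanese dimension in positive characteristic}
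\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, 14G17, 14K12, 14E30}
\keywords{Iitaka's conjecture, numerical Kodaira dimension, Albanese morphism, positive characteristic}

\begin{document}

\begin{abstract}
We prove Nakayama's subadditivity of numerical Kodaira dimensions in positive characteristic for separable fibrations over varieties of maximal Albanese dimension, and in particular for all fibrations over curves. No ordinarity, nefness or $F$-singularity condition is imposed on the fibers. When the base is also of general type and the generic fiber is abundant, we obtain Iitaka's conjecture. It follows that a smooth projective variety of numerical Kodaira dimension zero has surjective Albanese morphism. The proof combines Frobenius traces on \'etale covers with Wronskians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

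Kawamata \cite{Kaw81} proved that a smooth projective complex variety of Kodaira dimension zero has surjective Albanese morphism. More generally, Iitaka's inequality
\[ \kappa(X)\ge \kappa(X_\eta)+\kappa(Y) \]
holds for every complex fibration $X\to Y$ whose base has maximal Albanese dimension \cite{CP17,HPS18}.

The generic vanishing theory of Hacon and Patakfalvi \cite{HP16} was developed to carry such results to characteristic $p$. It detects only the part of a sheaf on which the Cartier operator is not nilpotent. Most of its applications therefore assume some form of ordinarity. This is the case for the versions of Kawamata's theorem in \cite{HP16,Bau24}, and for the inequality $\chi(X,\omega_X)\ge 0$ in \cite{Bau25}, where Baudin asks what happens without such a condition. Caution is needed, since Iitaka's inequality is false in characteristic $p$ for fibrations with very singular geometric fibers \cite{CEKZ21}.

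We show that, over a base of maximal Albanese dimension, the numerical form of subadditivity needs no condition on the singularities or the ordinarity of the fibers. We work over an algebraically closed field of characteristic $p>0$, and $\kappa_\sigma$ denotes Nakayama's numerical Kodaira dimension.

\begin{thml}\label{A}
Let $f\colon X\to Y$ be a surjective morphism of smooth projective varieties, with generic fiber $X_\eta$. Let $b\colon Y\to A$ be a morphism to an abelian variety which is generically finite onto its image. Assume that $f$ is separable, or that $Y\to b(Y)$ is separable. Then
\[ \kappa_\sigma(X)\ge \kappa_\sigma(X_\eta)+\kappa(Y)\qquad\text{and}\qquad \kappa_\sigma(X)\ge \kappa(X_\eta)+\kappa_\sigma(Y). \]
If $K_{X_\eta}$ is pseudo-effective, then $K_X-\eps f^*K_Y$ is pseudo-effective for some $\eps>0$.
\end{thml}

These are the two inequalities of Nakayama \cite{Nak04}, in the form given by Fujino \cite{Fuj19}. The theorem covers every fibration over a curve of positive genus, and over $\mathbb P^1$ the inequalities are empty. The invariants of the fiber are those of the regular scheme $X_\eta$. Its base change to the algebraic closure may be uniruled, non-normal or, if $f$ is inseparable, non-reduced.

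Call a regular projective variety $V$ over a field \emph{abundant} if $\kappa(V)\ge0$ and
\[ h^0(V,lK_V+M)=O(l^{\kappa(V)})\quad\text{for every divisor } M. \]
This holds if $V$ is of general type, if $V$ has a good minimal model, or if $\kappa(V)\ge0$ and $\dim V\le2$ (Lemma \ref{abundant}).

\begin{thml}\label{B}
In the situation of Theorem \ref{A}, assume that $Y$ is of general type and that $X_\eta$ is abundant. Then
\[ \kappa(X)=\kappa(X_\eta)+\dim Y. \]
In particular, Iitaka's inequality holds over such a base whenever the generic fiber is of general type or has dimension at most two.
\end{thml}

The method also applies to the Albanese morphism $a\colon X\to \Alb(X)$ itself, which may be inseparable and have singular image. Let $W$ be the quotient of $a(X)$ by the largest abelian subvariety which stabilizes it. Thus $a$ is surjective exactly when $W$ is a point.

\begin{thml}\label{C}
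Let $X$ be a smooth projective variety, and let $X_\eta$ be the generic fiber of $X\to a(X)$. Then
\[ \kappa_\sigma(X)\ge\kappa_\sigma(X_\eta)+\dim W. \]
If $\kappa_\sigma(X)=0$, then $a$ is surjective, $\kappa_\sigma(X_\eta)=0$ and $b_1(X)\le 2\dim X$, with equality if and only if $X$ is birational to an abelian variety.
\end{thml}

\begin{corl}\label{D}
Let $X$ be a smooth projective variety with $\kappa(X)=0$. If the generic fiber of $X\to W$ is abundant, then the Albanese morphism of $X$ is surjective.
\end{corl}

So the surjectivity in Kawamata's theorem in dimension $n$ follows from the existence of good minimal models in dimension less than $n$ over function fields. For threefolds it holds in every characteristic.

The closest earlier work is that of Ejiri \cite{Eji22}. He proved analogues of Nakayama's inequalities when the generic fiber has nef canonical divisor, and cases of Iitaka's conjecture when the base is of general type and $K_X$ is relatively semiample. Iitaka's inequality is also known for separable fibrations of relative dimension one \cite{CZ15}, and for threefolds over a base of maximal Albanese dimension when $p>5$ \cite{Zha19,Zha20}. It is known over a base of general type \cite{Pat18} or an abelian base \cite{Bau24} when the Hasse--Witt matrix of the generic fiber is not nilpotent.

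Surjectivity of the Albanese morphism was known when the Frobenius stable Kodaira dimension is zero \cite{HP16,Bau24}, and when $\kappa(X)=0$ and $a$ is generically finite \cite{HPZ19}. It was also known when $-K_X$ is nef \cite{EP23}, in which case Fan and Zhang \cite{FZ26} have recently determined the structure of $a$.

\begin{rem}
One cannot take $\eps=1$ in Theorem \ref{A}. On Raynaud's quasi-elliptic surfaces in characteristic $3$, the divisor $K_{X/Y}$ is the pullback of a divisor of negative degree \cite{Ray78}. Some separability is needed too. A surface of general type which is a purely inseparable cover of an abelian surface is itself dominated by a blow-up of an abelian surface.
\end{rem}

Theorems \ref{A} and \ref{C} are unconditional. For the usual Kodaira dimension our results stop short of the complex ones, and we leave the following open.

\begin{questions}
(1) Can abundance be removed from Theorem \ref{B} and Corollary \ref{D}? Does Iitaka's inequality hold when $Y$ has maximal Albanese dimension but is not of general type?

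(2) Does Theorem \ref{A} hold for all separable fibrations over non-uniruled bases?
\end{questions}

\subsection{Strategy of proofs}

Over $\mathbb C$, subadditivity comes from the weak positivity of $f_*\omega_{X/Y}^l$. Raynaud's surfaces show that this fails in characteristic $p$. Our substitute is Theorem \ref{positivity}: up to a fixed twist, the global sections of $lK_X-\lfloor\eps l\rfloor f^*K_Y$ account for all $l$-canonical forms on the generic fiber. We build these sections with two operations.

\subsubsection{Frobenius traces}
The trace turns sections of multiples of a divisor $L$ into sections of $K_X+L$. We use the absolute trace of $X$, so only the regularity of $X_\eta$ matters. To avoid nilpotence, we fix an effective divisor $\Delta$ on $X_\eta$ such that $L|_{X_\eta}-\Delta$ is sufficiently ample, and consider only sections vanishing along $\Delta$. Separating a fixed divisor from an ample moving part is inspired by P\u aun's proof of the invariance of plurigenera \cite{Pau07}. The trace costs a twist from the base. \'Etale isogenies of $A$ make this cost arbitrarily small, a device familiar from generic vanishing and also used in \cite{FZ26}.

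\subsubsection{Wronskians}
The trace gains nothing from $K_Y$. On the other hand, if $\dim X_\eta=r$, then the Wronskian along the fibers of $r+1$ sections of $L$ is a section of $K_{X/Y}+(r+1)L$. The price is that it vanishes along an extra divisor $G$, which contains the locus of $X_\eta$ where $f$ is not smooth. The point is that $G$ does not depend on $L$. For small $\theta>0$ the divisor $\theta G$ is mild enough that one more trace removes it, while a fraction of $K_Y$ is retained.

A threshold argument in the style of Popa and Schnell \cite{PS14} combines the two operations. To pass from $\kappa_\sigma$ to $\kappa$, we remove the fixed twist by applying a differential operator along the fibers of the relative Iitaka fibration.

\subsection{Notations}

\begin{itemize}
\item The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, and divisors are Cartier unless stated otherwise.
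\item We write $F$ for the absolute Frobenius. For $X$ smooth, $\Tr^e\colon F^e_*\omega_X\to\omega_X$ is its trace.
\item For a divisor $D$ on a projective variety $V$ over a field, $\kappa_\sigma(V,D)$ is the largest integer $j\ge0$ such that $\limsup_l h^0(lD+M)/l^j>0$ for some divisor $M$. It is $-\infty$ if there is no such integer. We put $\kappa_\sigma(V)=\kappa_\sigma(V,K_V)$.
\item If $\kappa(V,D)\geq 0$, there are $M$ and $c>0$ with $h^0(lD+M)\ge c\,l^{\kappa(V,D)}$ for \emph{all} large $l$. We use this without comment.
\item If $S$ is an effective divisor, $s_S$ is the canonical section of $\cO(S)$.
\end{itemize}

\section{Preliminaries}

\subsection{The setup and its \'etale covers}\label{setup}

Until the end of Section \ref{sec:pos} we fix morphisms
\[ X\xrightarrow{\ f\ }Y\xrightarrow{\ b\ }A. \]
Here $X$ is a smooth projective variety, $Y$ is a possibly singular projective variety of dimension $d\ge1$, and $A$ is an abelian variety. The morphism $f$ is surjective, and $b$ is generically finite onto its image. Put $\bK=k(Y)$ and $r=\dim X-d$. The generic fiber $X_\eta$ is a regular projective variety over $\bK$. Restriction to $X_\eta$ is written $L\mapsto L_\eta$, and $K_\eta:=(K_X)_\eta$ is a canonical divisor of $X_\eta$. We fix a symmetric very ample class $\Theta$ on $A$ and use the same letter for its pullbacks.

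For a divisor $L$ on $X$, let
\[ V(L)\subseteq H^0(X_\eta,L_\eta) \]
be the $\bK$-span of $H^0(X,L)$. We trivialize line bundles on $Y$ at the generic point, so that $V(L+f^*N)$ is also a subspace of $H^0(X_\eta,L_\eta)$. It does not depend on the trivialization. Since $(bf)_*\cO_X(L)\otimes\cO_A(c\Theta)$ is globally generated for large $c$, we have
\begin{equation}\label{full}
V(L+c\Theta)=H^0(X_\eta,L_\eta)\qquad\text{for } c\gg0.
\end{equation}
Multiplying $\bK$-linearly independent sections of $L$ by sections of a divisor $N$ on $Y$ gives
\begin{equation}\label{count}
h^0(X,L+f^*N)\ge\dim_\bK V(L)\cdot h^0(Y,N).
\end{equation}

For $n\ge1$ prime to $p$, choose a connected component $X_n$ of $X\times_{A,[n]}A$, and let $Y_n$ be its image in $Y\times_{A,[n]}A$. Then $X_n\to X$ is finite \'etale, and $X_n\to Y_n\to A$ is again a setup as above. Let $\Theta_n$ be the pullback of $\Theta$ by the second projection. The pullback of $\Theta$ from $Y$ to $Y_n$ is linearly equivalent to $n^2\Theta_n$. We write $V_n(-)$ for the $k(Y_n)$-span of global sections on $X_n$, and suppress pullbacks from $X$ to $X_n$.

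\subsection{Base loci on the generic fiber}

A real valuation of $k(X)$, or of a finite extension of $k(X)$, is \emph{horizontal} if it is trivial on $\bK$. We allow the trivial valuation. A horizontal valuation has a center on $X_\eta$, so it can be evaluated on $\bQ$-divisors of $X_\eta$ and on sections of line bundles. It is trivial on every algebraic extension of $\bK$ on which it is defined.

\begin{defn}
Let $L$ be a $\bQ$-divisor on $X$, and let $\Delta$ be an effective $\bQ$-divisor on $X_\eta$. We write $L\succeq\Delta$ if there is an integer $m>0$, with $mL$ integral, such that for every horizontal valuation $v$ of $k(X)$ some nonzero $\sigma\in H^0(X,mL)$ satisfies $v(\sigma)\le m\,v(\Delta)$.
\end{defn}

Thus $L\succeq\Delta$ says that $L$ is $\bQ$-effective and that its base locus on $X_\eta$ is no worse than $\Delta$. The relation depends only on the $\bQ$-linear equivalence class of $L$. Such relations can be added, and multiplied by positive rational numbers. They persist when $\Delta$ is enlarged. A semiample $L$ satisfies $L\succeq0$.

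\begin{lem}\label{basic}
\begin{enumerate}
\item If $L_\eta-\Delta$ is ample, then $L+\lambda\Theta\succeq\Delta$ for $\lambda\gg0$.
\item Let $\pi\colon X'\to X$ be finite and surjective, with $X'$ a normal variety. Suppose that, for some $m>0$ and every horizontal valuation $w$ of $k(X')$, there is a nonzero $\sigma\in H^0(X',m\pi^*L)$ with $w(\sigma)\le m\,w(\Delta)$. Then $L\succeq\Delta$.
\item Let $L$ and $S\ge0$ be integral divisors on $X$ and $X_\eta$, with $L_\eta-S$ globally generated. If $V_n(L+\nu\Theta_n)$ contains $s_S\cdot H^0(X_\eta,L_\eta-S)$, then $L+\frac{\nu}{n^2}\Theta\succeq S$.
\end{enumerate}
\end{lem}

\begin{proof}
(2) We may assume that $mL$ is integral. A horizontal valuation $v$ has finitely many extensions $w_i$ to $k(X')$. For each $i$, the sections with $w_i(\sigma)>m\,w_i(\Delta)$, together with $0$, form a proper $k$-subspace. Choose $\sigma$ outside all these subspaces. Its norm is a section of $m\deg(\pi)L$ with valuation $\sum n_iw_i(\sigma)$, where $n_i\ge0$ and $\sum n_i=\deg\pi$. This is at most $m\deg(\pi)v(\Delta)$.

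(3) Let $w$ be a horizontal valuation of $k(X_n)$. Choose $u\in H^0(X_\eta,L_\eta-S)$ with $w(u)=0$. The section $s_Su$ is a $k(Y_n)$-linear combination of global sections of $L+\nu\Theta_n$, so one of them has valuation at most $w(S)$. Take its $n^2$-th power and apply (2).

(1) This follows from \eqref{full} and (3), applied to a multiple of $L$ with $n=1$.
\end{proof}

\subsection{Subcanonical divisors}

The next notion lets us treat singular bases without resolving them.

\begin{defn}
A divisor $P$ on $Y$ is \emph{subcanonical} if there are $N\ge1$ and a nonzero $\alpha\in(\Omega^d_{\bK/k})^{\otimes N}$ with the following property. For every birational morphism $g\colon T\to Y$ from a smooth, not necessarily proper, variety, we have $\Div_T(\alpha)\ge g^*P$.
\end{defn}

If $Y$ is smooth, then $K_Y$ is subcanonical. The following is a form of Ueno's theorem. The argument by higher Gauss maps is due to Abramovich \cite{Abr94}.

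\begin{lem}\label{ueno}
Suppose that $Y\subseteq A$, and let $W$ be the quotient of $Y$ by the largest abelian subvariety stabilizing it. Then the pullback $P$ of a very ample divisor $H$ on $W$ is subcanonical.
\end{lem}

\begin{proof}
Let $R_N\subseteq(\Omega^d_{\bK/k})^{\otimes N}$ be the space of forms which are regular on every $T$ as in the definition. Let $Q\subseteq\bK$ be the field of quotients of two elements of the same $R_N$. It is algebraically closed in $\bK$. Indeed, if $a_0x^j+\dots+a_j=0$ with $a_i\in R_N$ and $a_0\neq0$, then $a_0x$ is integral over $\bigoplus R_N$, and so lies in $R_N$.

For $m\geq1$, put $J_m=\cO_{A,0}/\mathfrak m^{m+1}$. Given $g\colon T\to Y$, the morphism $(t,t')\mapsto g(t')-g(t)$ contracts the diagonal of $T\times T$ to $0$. It induces a map from $J_m\otimes\cO_T$ to the bundle $\mathcal P^m_T$ of principal parts, which is surjective where $g$ is an open immersion. We have canonically $\det\mathcal P^m_T=\omega_T^{N}$ with $N=\binom{d+m}{d+1}$. The maximal minors of this map are therefore elements of $R_N$. They are the Pl\"ucker coordinates of the morphism
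\[ \gamma_m\colon y\longmapsto (Y-y)\cap\Spec J_m \]
from the smooth locus of $Y$ to a Grassmannian.

The closed sets $\{(y,y'):\gamma_m(y)=\gamma_m(y')\}$ decrease with $m$, so they stabilize. For $m\gg0$, the equality $\gamma_m(y)=\gamma_m(y')$ thus forces $Y-y$ and $Y-y'$ to have the same completion at $0$, and hence to be equal. So each fiber of $\gamma_m$ has finite image in $W$. Consequently $k(W)$ is algebraic over $Q$, and $k(W)\subseteq Q$.

Let $h_0,\dots,h_j\in k(W)$ be a basis of $H^0(W,H)$. Choose $N$ and $0\ne\alpha\in R_N$ with $\alpha h_i\in R_N$ for all $i$. As $H$ is base point free, this gives $\Div_T(\alpha)\ge g^*P$ on every $T$.
\end{proof}

We deal with inseparability by base change along the Frobenius of $A$, following an idea from \cite{HPZ19}.

\begin{lem}\label{basechange}
Assume that $f$ or $Y\to b(Y)$ is separable. For a power $q$ of $p$, let $\pi\colon X'\to X$ be the normalization of $X$ in the compositum $k(X)\bK^{1/q}$. Then $q$ can be chosen so that $k(X')$ is separable over $\bK^{1/q}$ and there is a nonzero map $\omega_{X'}\to\pi^*\omega_X$.
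\end{lem}

\begin{proof}
If $f$ is separable, take $q=1$. Suppose that $\bK$ is separable over $k(b(Y))$. The field $k(X)\bK^{1/p^\infty}$ is separably generated over the perfect field $\bK^{1/p^\infty}$. This descends to a finite level, so $k(X')/\bK^{1/q}$ is separable for $q\gg0$.

Since $\bK^{1/q}=\bK\cdot k(b(Y))^{1/q}$, the variety $X'$ is the normalization of $(X\times_AA')_{\rm red}$, where $A'=A^{1/q}\to A$ is the relative Frobenius. Factor this isogeny into purely inseparable isogenies $A_{i+1}\to A_i$ of degree $p$. Put $Z_0=X$, and let $Z_{i+1}$ be the normalization of $(Z_i\times_{A_i}A_{i+1})_{\rm red}$. It suffices to show, for the canonical Weil divisors, that the pullback of $K_{Z_i}$ minus $K_{Z_{i+1}}$ is linearly equivalent to an effective divisor.

We may work over the smooth locus $U$ of $Z_i$. The scheme $T=U\times_{A_i}A_{i+1}$ is irreducible, finite flat of degree $p$ over $U$, and Gorenstein. The sheaf $\omega_{T/U}$ is trivial, because $\omega_{A_{i+1}/A_i}$ is. If $T$ is reduced, the required effective divisor is the conductor of its normalization. Otherwise $T$ is generically non-reduced. Then $T_{\rm red}\to U$ has degree one, as $p$ is prime, and so $Z_{i+1}=Z_i$.
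\end{proof}

\section{Two ways of adding a canonical divisor}

\subsection{The Frobenius trace}

\begin{prop}\label{trace}
Let $G$ be an effective divisor on $X_\eta$. There are a rational number $\theta>0$ and an ample divisor $B^*$ on $X_\eta$ with the following property.

Let $L$ be a divisor on $X$, let $S$ be an effective divisor on $X_\eta$, and let $\mu\in\bQ_{\geq 0}$. Put $B=L_\eta-S$, and assume that
\[ B-B^*\ \text{is nef}\qquad\text{and}\qquad L+\mu\Theta\succeq S+\theta G. \]
Then $K_\eta+B$ is globally generated, and for every $n$ prime to $p$ and every integer $\nu>n^2\mu+d$ we have
\[ V_n(K_X+L+\nu\Theta_n)\supseteq s_S\cdot H^0(X_\eta,K_\eta+B). \]
In particular, $K_X+L+\mu'\Theta\succeq S$ for all rational $\mu'>\mu$.
\end{prop}

\begin{proof}
\emph{Step 1: the trace on the generic fiber.}
The scheme $X_\eta$ is a localization of $X$, so $\Tr^e$ restricts to it. Since $X_\eta$ is regular, there is $q_0=p^{e_0}>1$ such that
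\[ \Tr^{e_0}\colon F^{e_0}_*\cO_{X_\eta}(K_\eta-G)\to\cO_{X_\eta}(K_\eta) \]
is surjective. It is enough that the equation of $G$ lie outside $\mathfrak m_x^{[q_0]}$ at each point $x$. Let $\mathcal K$ be the kernel, and put $\theta=1/q_0$.

By Fujita vanishing \cite[Theorem 1.5]{Kee03} and Castelnuovo--Mumford regularity, we can choose an ample $B^*$ such that $B^*-G$ is nef and the following holds. Whenever $B'-B^*$ is nef, the group $H^1(X_\eta,\mathcal K(B'))$ vanishes and $K_\eta+B'$ is globally generated.

Put $B_0=B$ and $B_{j+1}=q_0B_j-G$. By induction each $B_j-B^*$ is nef. Hence the trace maps $H^0(K_\eta+B_{j+1})$ onto $H^0(K_\eta+B_j)$. For $q=p^e=q_0^j$ with $j\ge1$, we have
\[ B_j=qB-\tfrac{q-1}{q_0-1}G\qquad\text{and}\qquad\tfrac{q-1}{q_0-1}\ge q\theta. \]
Also $\Tr^e(s_S^q\,u)=s_S\Tr^e(u)$. It follows that every element of $s_S\cdot H^0(K_\eta+B)$ has the form $\Tr^e(\tau)$, where
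\begin{equation}\label{tau}
\tau\in H^0(X_\eta,K_\eta+qL_\eta)\quad\text{vanishes along } q(S+\theta G).
\end{equation}

\emph{Step 2: expressing $\tau$ through global sections.}
We claim that there is a constant $c$, independent of $q$, such that every $\tau$ as in \eqref{tau} lies in $V(K_X+qL+t\Theta)$ for some integer $t\le q\mu+c$.

Choose $m$ as in the definition of $L+\mu\Theta\succeq S+\theta G$, with $m\mu$ an integer, and put $U=V(mL+m\mu\Theta)$. Let $\rho\colon\widetilde X_\eta\to X_\eta$ be the normalized blow-up of the base ideal of $U$, and let $E$ be the fixed divisor of $\rho^*U$. Then $U$ generates $M=m\rho^*L_\eta-E$. Divisors on $\widetilde X_\eta$ define horizontal valuations, so $E\le m\rho^*(S+\theta G)$.

Write $q=jm+i$ with $0\le i<m$. Then $\tau$ belongs to the degree $j$ part of
\[ \bigoplus_{j\ge0}H^0\bigl(\widetilde X_\eta,\rho^*(K_\eta+iL_\eta)+jM\bigr). \]
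As $U$ generates $M$, each of these $m$ modules is finitely generated over $\Sym_\bK U$. A generator of degree $j'$ is a section of $K_\eta+(i+j'm)L_\eta$ on $X_\eta$. By \eqref{full} it lies in $V(K_X+(i+j'm)L+c\Theta)$, with one $c$ for all the generators. Multiplying by $U^{j-j'}$ and summing shows that $\tau\in V(K_X+qL+(jm\mu+c)\Theta)$. This proves the claim.

\emph{Step 3: passing to $X_n$.}
A general linear projection gives a generically finite surjection $\psi\colon Y_n\to\mathbb P^d$ with $\psi^*\cO(1)=\cO(\Theta_n)$. Let $t_1,\dots,t_d$ be affine coordinates on $\mathbb P^d$. For some $c_n$, the sections of $c_n\Theta_n$ span $k(Y_n)$ over $k(t_1,\dots,t_d)$. Multiply them by the monomials in the $t_i$ with all exponents less than $q$. We see that, for every $q$, the sections of $(dq+c_n)\Theta_n$ span $k(Y_n)$ over $k(Y_n)^q$.

Since $\nu>n^2\mu+d$, we have $q\nu\ge n^2(q\mu+c)+dq+c_n$ for $q\gg0$. By Step 2 we can then write
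\[ \tau=\sum_i a_i^q\sigma_i,\qquad a_i\in k(Y_n),\quad \sigma_i\in H^0\bigl(X_n,K_X+q(L+\nu\Theta_n)\bigr). \]
The trace commutes with the \'etale pullback to $X_n$. Hence
\[ \Tr^e(\tau)=\sum_i a_i\Tr^e(\sigma_i)\in V_n(K_X+L+\nu\Theta_n). \]
The last assertion of the proposition follows from Lemma \ref{basic}(3), by taking $n$ large.
\end{proof}

\subsection{Wronskians}

\begin{prop}\label{wronskian}
Assume that $f$ or $Y\to b(Y)$ is separable, and let $P$ be a subcanonical divisor on $Y$. There are a rational number $0<\beta\le1$ and effective divisors $G$ and $B^\circ$ on $X_\eta$ with the following property.

Let $L$ be a divisor on $X$ and $S$ an effective divisor on $X_\eta$. Put $B=L_\eta-S$. Assume that $B-B^\circ$ is globally generated and that $V_n(L+\nu\Theta_n)\supseteq s_S\cdot H^0(X_\eta,B)$ for some $n$ and $\nu$. Then
\[ K_X-\beta f^*P+(r+1)\Bigl(L+\frac{\nu}{n^2}\Theta\Bigr)\succeq(r+1)S+G. \]
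\end{prop}

\begin{proof}
Take $q$ and $\pi\colon X'\to X$ from Lemma \ref{basechange}. Put $\bK'=\bK^{1/q}$ and $Y'=(Y,\cO_Y^{1/q})$. Since $X'$ is normal, there is a morphism $f'\colon X'\to Y'$. The scheme $Y'$ is a copy of $Y$. Let $P'$ and $\alpha'\in(\Omega^d_{\bK'/k})^{\otimes N}$ be the copies of $P$ and of a form showing that $P$ is subcanonical. Then $\pi^*f^*P=qf'^*P'$. Write $\alpha'=\varphi\,\alpha_0^{\otimes N}$, with $\varphi\in\bK'$ and $\alpha_0$ a rational $d$-form. We set $\beta=1/(qN)$.

Let $X'_n=X'\times_XX_n$. This is a normal variety, \'etale over $X'$. For rational sections $\sigma_0,\dots,\sigma_r$ of a line bundle $\mathcal L$ on $X'_n$, define, in any trivialization,
\[ \Wr(\sigma_0,\dots,\sigma_r)=\sum_{i=0}^r(-1)^i\sigma_i\,d\sigma_0\wedge\dots\wedge\widehat{d\sigma_i}\wedge\dots\wedge d\sigma_r\wedge\alpha_0. \]
If $\sigma_0\neq 0$, this equals $\sigma_0^{r+1}\,d(\sigma_1/\sigma_0)\wedge\dots\wedge d(\sigma_r/\sigma_0)\wedge\alpha_0$. Thus
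\begin{equation}\label{homog}
\Wr(h\sigma_0,\dots,h\sigma_r)=h^{r+1}\Wr(\sigma_0,\dots,\sigma_r),
\end{equation}
and $\Wr$ is a well-defined rational section of $\omega_{X'_n}\otimes\mathcal L^{r+1}$. The field $k(Y_n)\bK'$ is separable algebraic over $\bK'$, so $da\wedge\alpha_0=0$ for $a\in k(Y_n)$. Hence $\Wr$ is $k(Y_n)$-multilinear.

\emph{Regularity.} We claim that if the $\sigma_i$ are global sections, then $\varphi\Wr(\sigma_0,\dots,\sigma_r)^N$ is a global section of $(\omega_{X'_n}\otimes\mathcal L^{r+1})^{N}(-f'^*P')$. We check this at a point $\xi$ of codimension one. By Abhyankar's inequality, $\ord_\xi$ restricts to a trivial or divisorial valuation of $\bK'$. By \cite[Lemma 2.45]{KM98}, there is then a birational morphism $g\colon T\to Y'$, with $T$ smooth, such that $X'_n\dashrightarrow T$ is defined at $\xi$. The expression $\varphi\Wr^N$ does not depend on how $\alpha'$ is written as $\varphi\,\alpha_0^{\otimes N}$. So we may take $\alpha_0$ to be a local generator of $\omega_T$. Then $\Wr$ is regular at $\xi$, and $\Div\varphi\ge g^*P'$ near the image of $\xi$. This proves the claim.

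From now on we compose with the map $\omega_{X'}\to\pi^*\omega_X$ of Lemma \ref{basechange}. Wronskians then take values in the pullback of $\omega_X$ tensored with $\mathcal L^{r+1}$.

\emph{Choice of $G$ and $B^\circ$.} The extension $k(X')=k(X)\bK'$ of $\bK'$ is separable, of transcendence degree $r$. So there are $u_1,\dots,u_r\in k(X)$ whose differentials form a basis of $\Omega_{k(X')/\bK'}$. Put $u_0=1$, and choose $B^\circ\ge0$ with all $u_i\in H^0(X_\eta,B^\circ)$. By separability, $\Wr(u_0,\dots,u_r)$ is a nonzero rational section of $\pi^*(K_\eta+(r+1)B^\circ)$ on the generic fiber of $X'\to Y$. Choose $G\geq0$ such that $\pi^*G$ dominates its divisor. These choices do not involve $L$, $S$ or $n$.

\emph{Conclusion.} Let $w$ be a horizontal valuation of $k(X'_n)$. Choose $h\in H^0(X_\eta,B-B^\circ)$ with $w(h)=0$. The sections $s_Shu_i$ lie in $V_n(L+\nu\Theta_n)$. By \eqref{homog}, their Wronskian has valuation at most $(r+1)w(S)+w(G)$. By multilinearity, it is a $k(Y_n)$-linear combination of Wronskians of global sections of $L+\nu\Theta_n$. One of these Wronskians satisfies the same bound. As $w$ is trivial on $\bK'$, the corresponding $\varphi\Wr^N$ is a nonzero global section on $X'_n$ of
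\[ N\bigl(K_X+(r+1)(L+\nu\Theta_n)\bigr)-f'^*P' \]
with valuation at most $N\bigl((r+1)w(S)+w(G)\bigr)$. Take a fixed power and apply Lemma \ref{basic}(2).
\end{proof}

\section{Positivity of pluricanonical systems}\label{sec:pos}

In this section we assume that $f$ or $Y\to b(Y)$ is separable, and we fix a subcanonical divisor $P$ on $Y$.

\begin{prop}\label{key}
There is a rational number $0<\eps<1$ with the following property. If $M$ is an ample $\bQ$-divisor on $X$, and $\Delta$ is an effective $\bQ$-divisor on $X_\eta$ with $K_\eta+M_\eta-\Delta$ ample, then
\[ K_X-\eps f^*P+M\succeq\Delta. \]
\end{prop}

\begin{proof}
Take $\beta$, $G$ and $B^\circ$ from Proposition \ref{wronskian}. Then take $\theta$ and $B^*$ from Proposition \ref{trace}, applied to this $G$. Put
\[ c=1+\theta(r+2),\qquad\eps=\frac{\theta\beta}{c}. \]
These numbers do not depend on $M$ or $\Delta$. Put $D=K_X-\eps f^*P+M$, so that $D_\eta-\Delta$ is ample, and let
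\[ \lambda_0=\inf\{\lambda\in\bQ_{>0}: D+\lambda\Theta\succeq\Delta\}. \]
This is finite by Lemma \ref{basic}(1). It suffices to prove that $\lambda_0=0$. Indeed, we can then apply this to $M-\lambda\Theta$, which is ample for small $\lambda>0$.

Fix a positive integer $l$ such that $lD$ and $l\Delta$ are integral, $l(D_\eta-\Delta)-B^*$ is nef, and $K_\eta+l(D_\eta-\Delta)-B^\circ$ is globally generated. Next fix an integer $m>c+\theta(r+1)l$ such that $mD$ and $m\Delta$ are integral and $m(D_\eta-\Delta)-K_\eta-B^*$ is nef. Let $\lambda>\lambda_0$ and $\delta>0$ be rational.

We have $lD+l\lambda\Theta\succeq l\Delta$. For large $n$ prime to $p$ there is an integer $\nu$ with $n^2l\lambda+d<\nu\le n^2(l\lambda+\delta)$. Proposition \ref{trace} gives
\[ V_n(K_X+lD+\nu\Theta_n)\supseteq s_{l\Delta}\cdot H^0\bigl(X_\eta,K_\eta+l(D_\eta-\Delta)\bigr). \]
Proposition \ref{wronskian}, with $L=K_X+lD$ and $S=l\Delta$, now yields
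\[ (r+2)K_X-\beta f^*P+(r+1)lD+(r+1)(l\lambda+\delta)\Theta\ \succeq\ (r+1)l\Delta+G. \]
Multiply this relation by $\theta$. Add $cM\succeq0$, and add $m-c-\theta(r+1)l$ times the relation $D+\lambda\Theta\succeq\Delta$. Since
\[ \theta(r+2)K_X-\theta\beta f^*P+cM=cD-K_X, \]
the result is
\[ mD-K_X+\mu\Theta\ \succeq\ (m-c)\Delta+\theta G,\qquad\text{where }\mu=(m-c)\lambda+\theta(r+1)\delta. \]
We may enlarge the right-hand side to $m\Delta+\theta G$. Apply Proposition \ref{trace} again, with $L=mD-K_X$ and $S=m\Delta$. It removes $\theta G$ and gives
\[ mD+(\mu+\delta)\Theta\succeq m\Delta. \]
Hence $m\lambda_0\le\mu+\delta$. The integers $l$ and $m$ do not depend on $\lambda$ or $\delta$. Letting $\lambda\to\lambda_0$ and $\delta\to0$, we obtain $m\lambda_0\le(m-c)\lambda_0$. Thus $\lambda_0=0$.
\end{proof}

\begin{thm}\label{positivity}
With $\eps$ as above, there is a divisor $M_1$ on $X$ such that, for every $l\ge1$ and every nef divisor $M$ on $X$,
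\[ \dim_\bK V\bigl(lK_X-\lfloor\eps l\rfloor f^*P+M+M_1\bigr)\ge h^0(X_\eta,lK_\eta+M_\eta). \]
Consequently, for every divisor $N$ on $Y$,
\begin{equation}\label{product}
h^0(X,lK_X+M+M_1+f^*N)\ \ge\ h^0(X_\eta,lK_\eta+M_\eta)\cdot h^0(Y,\lfloor\eps l\rfloor P+N).
\end{equation}
\end{thm}

\begin{proof}
Take $B^*$ from Proposition \ref{trace} with $G=0$. Choose a divisor $M_0$ on $X$ such that $M_0$ and $M_0+f^*P$ are ample and $(M_0)_\eta-B^*$ is nef. Put $M_1=K_X+M_0+(d+1)\Theta$ and $j=\lfloor\eps l\rfloor$. Fix a nonzero $u\in H^0(X_\eta,K_\eta+(M_0)_\eta)$.

Let $s\in H^0(X_\eta,lK_\eta+M_\eta)$ be nonzero, with divisor $S$. The $\bQ$-divisor
\[ M'=\tfrac1l\bigl(M+M_0+(\eps l-j)f^*P\bigr) \]
is ample, and so is $K_\eta+M'_\eta-S/l\sim_\bQ(M_0)_\eta/l$. Proposition \ref{key} gives
\[ L:=lK_X-jf^*P+M+M_0\succeq S. \]
Apply Proposition \ref{trace} with $n=1$, $\mu=0$ and $\nu=d+1$. It shows that $su$ lies in $V(lK_X-jf^*P+M+M_1)$. This holds for every $s$, which proves the first inequality. The second follows from \eqref{count}.
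\end{proof}

\section{Proof of the main results}

All the statements are immediate when the base is a point, so we exclude this case.

\subsection{Numerical Kodaira dimension}

\begin{proof}[Proof of Theorem \ref{A}]
Apply \eqref{product} with $P=K_Y$. Every divisor on $X_\eta$ is dominated, up to linear equivalence, by the restriction of an ample divisor on $X$. So it is enough to consider ample twists $M$.

For the first inequality, we may assume that both terms on the right are non-negative. Choose $M$ computing $\kappa_\sigma(X_\eta)$. Choose $N$ with $h^0(Y,jK_Y+N)\ge c\,j^{\kappa(Y)}$ for some $c>0$ and all large $j$. Then \eqref{product} gives $\kappa_\sigma(X)\ge\kappa_\sigma(X_\eta)+\kappa(Y)$. For the second inequality, exchange the roles of the two factors. Here we use that $\lfloor\eps l\rfloor$ takes every positive integer value, since $\eps<1$.

If $K_\eta$ is pseudo-effective, then $K_\eta+M_\eta$ is big for every ample $\bQ$-divisor $M$. So there is a $\Delta$ as in Proposition \ref{key}, and $K_X-\eps f^*K_Y+M$ is $\bQ$-effective. Now let $M$ tend to zero.
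\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $Y=a(X)$, and let $b$ be its inclusion into $\Alb(X)$. Let $P$ be as in Lemma \ref{ueno}. Then $h^0(Y,jP)\ge c\,j^{\dim W}$ for some $c>0$ and all large $j$. The inequality follows from \eqref{product}, as above.

Suppose that $\kappa_\sigma(X)=0$. Restricting sections to $X_\eta$ shows that $\kappa_\sigma(X_\eta)\ge0$. Hence $\kappa_\sigma(X_\eta)=0$ and $W$ is a point. So $a(X)$ is a translate of an abelian subvariety. As it generates $\Alb(X)$, the morphism $a$ is surjective. Therefore $b_1(X)=2\dim\Alb(X)\le2\dim X$.

If equality holds, then $a$ is generically finite. The variety $X'$ of Lemma \ref{basechange} is then a generically \'etale cover of an abelian variety, so $\omega_{X'}$ has a nonzero section. The same is true of $\pi^*\omega_X$, and taking norms gives $\kappa(X)\ge0$. Thus $\kappa(X)=0$. By the theorem of Hacon, Patakfalvi and Zhang \cite{HPZ19}, a smooth projective variety with $\kappa=0$ and generically finite Albanese morphism is birational to an abelian variety. The converse is clear.
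\end{proof}

\subsection{Kodaira dimension}

\begin{lem}\label{abundant}
Let $V$ be a regular projective variety over a field of characteristic $p$, with $\kappa(V)\ge0$. Then $V$ is abundant if it is of general type, if it has a good minimal model, or if $\dim V\le2$.
\end{lem}

\begin{proof}
The first case is clear. Let $\phi\colon V\dashrightarrow V'$ be a good minimal model. Since $\phi$ extracts no divisor, $H^0(V,lK_V+M)$ embeds in $H^0(V',lK_{V'}+\phi_*M)$. The dimension of the latter is $O(l^{\kappa(V)})$, because $K_{V'}$ is semiample of Iitaka dimension $\kappa(V)$. Good minimal models exist in dimension at most two, by the minimal model program and the abundance theorem for surfaces over arbitrary fields of characteristic $p$ \cite{Tan18,Tan20}.
\end{proof}

The next lemma supplies the differential operators that remove the twist $M_1$.

\begin{lem}\label{fields}
Let $\bL/E$ be a finitely generated extension of fields of characteristic $p$, with $E$ algebraically closed in $\bL$. If $u_1,\dots,u_t\in\bL$ are linearly independent over $E$, then they are linearly independent over $E\bL^q$ for some power $q$ of $p$.
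\end{lem}

\begin{proof}
The ring $R=\bL\otimes_E\bL$ is Noetherian and Cohen--Macaulay, being a tensor product of finitely generated field extensions. Its spectrum is irreducible, since $E$ is algebraically closed in $\bL$. So every zero divisor of $R$ is nilpotent. Let $I$ be the kernel of the multiplication map $R\to\bL$. Krull's intersection theorem gives $\bigcap_qI^{[q]}=0$.

The elements $1\otimes u_i$ are linearly independent for the left $\bL$-vector space structure. Their span is finite-dimensional, so for $q\gg0$ it injects into $R/I^{[q]}=\bL\otimes_{E\bL^q}\bL$. This is the assertion.
\end{proof}

\begin{thm}\label{iitaka}
In the setup of Section \ref{setup}, assume that $f$ or $Y\to b(Y)$ is separable. If $Y$ carries a big subcanonical divisor $P$ and $X_\eta$ is abundant, then $\kappa(X)=\kappa(X_\eta)+d$.
\end{thm}

\begin{proof}
The inequality $\le$ is easy addition. Put $\kappa=\kappa(X_\eta)$ and $\bL=k(X)$. Choose $m>0$ and a divisor $D\sim mK_X$ such that $D_\eta\ge0$ and $|D_\eta|$ defines a map with image of dimension $\kappa$. We regard sections of divisors as elements of $\bL$.

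Let $E\subseteq\bL$ be the field of quotients $g_1/g_2$ with $g_1,g_2\in H^0(X_\eta,lD_\eta)$ for some $l$. It contains $\bK$. By the argument at the start of the proof of Lemma \ref{ueno}, it is algebraically closed in $\bL$. Take $\eps$ and $M_1$ from Theorem \ref{positivity}, and put $j_l=\lfloor\eps ml\rfloor$.

\emph{Step 1: coordinates over $E$.}
Consider the increasing union
\[ \mathcal M=\bigcup_lH^0\bigl(X_\eta,(lD+M_1)_\eta\bigr)\subseteq\bL. \]
If $H^0(X_\eta,(l_0D+M_1)_\eta)$ contains $t$ elements that are linearly independent over $E$, then
\[ h^0\bigl(X_\eta,((l+l_0)D+M_1)_\eta\bigr)\ge t\cdot h^0(X_\eta,lD_\eta)\qquad\text{for all } l. \]
Since $X_\eta$ is abundant, this bounds $t$. So the $E$-span of $\mathcal M$ has a finite basis $u_1,\dots,u_t$. By Lemma \ref{fields}, for some $q$ there are $E\bL^q$-linear maps $\partial_i\colon\bL\to\bL$ with $\partial_i(u_j)=\delta_{ij}$. For $0\ne\sigma\in\mathcal M$, the elements $\partial_i\sigma$ are the coordinates of $\sigma$. They lie in $E$ and are not all zero.

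\emph{Step 2: the $\partial_i$ create only bounded poles.}
The sheaf $\cO_X$ is coherent over $\cO_X^q$. Hence there is an effective divisor $D_0$ with $\partial_i(\cO_X)\subseteq\cO_X(D_0)$ for all $i$. If $C$ is a divisor supported on a reduced divisor $\Sigma$, then $\bL^q$-linearity gives
\[ \partial_i(\cO_X(C))\subseteq\cO_X\bigl(q\lceil C/q\rceil+D_0\bigr)\subseteq\cO_X(C+q\Sigma+D_0). \]
The divisors $C_l=lD-j_lf^*P+M_1$ are all supported on one $\Sigma$. By Theorem \ref{positivity} with $M=0$, each $C_l$ has a nonzero global section, and this section lies in $\mathcal M$. Apply a suitable $\partial_i$ to it. We obtain an effective divisor $D_1$, independent of $l$, and nonzero elements $g_l\in E$ with
\begin{equation}\label{gl}
\Div(g_l)+lD-j_lf^*P+D_1\ge0.
\end{equation}

\emph{Step 3: absorbing $D_1$.}
Let $\Gamma$ be a component of $D_1$. Suppose first that $\ord_\Gamma$ is trivial on $E$. Then $\Gamma$ dominates $Y$ and $\ord_\Gamma(g_l)=0$. As $D_\eta\ge0$, we may delete $\Gamma$ from $D_1$ without affecting \eqref{gl}.

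Otherwise there are $l'$ and nonzero $h_1,h_2\in H^0(X_\eta,l'D_\eta)$ with $\ord_\Gamma h_1>\ord_\Gamma h_2$. Choose a divisor $Z$, with no component dominating $Y$, such that $h_1,h_2\in H^0(X,l'D+Z)$. Then $\Div(h_1)+l'D+Z\ge\Gamma$. By \eqref{full}, $c\Theta-Z$ has a nonzero section for $c\gg0$. Hence so does $l'D+c\Theta-\Gamma$.

Summing over the remaining components, we find $l_1$ and $c_1$ such that $l_1D+c_1\Theta-D_1$ has a nonzero section. By \eqref{gl}, so does
\[ (l+l_1)D-j_lf^*P+c_1\Theta \]
for every $l\geq1$. Since $P$ is big and $j_l\to\infty$, the divisor $j_lP-(c_1+1)\Theta$ has a nonzero section on $Y$ for large $l$. Thus $l_2D-\Theta$ has a nonzero section for some $l_2$.

\emph{Step 4: counting sections.}
Choose $c$ with $V(D+c\Theta)=H^0(X_\eta,D_\eta)$. Then $\dim_\bK V(j(D+c\Theta))$ grows at least like $j^\kappa$. Also $h^0(Y,j\Theta)$ grows like $j^d$. By \eqref{count}, the divisor $D+(c+1)\Theta$ has Iitaka dimension at least $\kappa+d$. By Step 3 it is dominated, up to linear equivalence, by $(1+(c+1)l_2)D$. Hence $\kappa(X)\ge\kappa+d$.
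\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{iitaka} with $P=K_Y$. The last assertion follows from Lemma \ref{abundant}, since Iitaka's inequality is empty when $\kappa(X_\eta)=-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Suppose that the Albanese morphism is not surjective. Then $W$ is a positive-dimensional subvariety of an abelian variety, and it has finite stabilizer. By Lemma \ref{ueno}, it carries an ample subcanonical divisor. Theorem \ref{iitaka}, applied to $X\to W$, gives $\kappa(X)\ge\dim W>0$. This is a contradiction.
\end{proof}

In this last proof, the generic fiber of $X\to W$ has non-negative Kodaira dimension and dimension less than $\dim X$. With Lemma \ref{abundant}, this justifies the two statements made after Corollary \ref{D}.

\end{document}
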